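\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Operator Norms, Uniform Retracts and the Unit Balls of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

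\maketitle

\begin{abstract}
We prove that the unit balls of $B(\ell_2)$ and $K(\ell_2)$ are not absolute
uniform retracts, so they are not uniformly homeomorphic to the unit balls of
$\ell_\infty$ and $c_0$. More generally, the unit ball of a separable
C*-algebra, or of a von Neumann algebra, is an absolute uniform retract iff the
algebra is subhomogeneous. We also determine, up to universal constants, the
optimal moduli of continuity of retractions onto the unit ball of the
$n\times n$ matrices. In particular, the optimal $\alpha$-Hölder constant has
order $n^{\alpha^2}$ for every $0<\alpha\le1$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A metric space is an \emph{absolute uniform retract} (AUR) if it is a uniformly
continuous retract of every metric space that contains it as a closed subset.
This nonlinear form of injectivity goes back to Isbell \cite{isbell} and
Lindenstrauss \cite{lindenstrauss}. Few Banach spaces are injective, but the
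\emph{unit balls} of many classical spaces are AURs. This holds for $c_0$, for
$\ell_\infty$, for $C(K)$ with $K$ compact metric, and for all uniformly convex
spaces \cite[Chapter 1]{bl}. The property is invariant under uniform
homeomorphisms, so Mazur maps transfer it to the balls of all commutative and
noncommutative $L_p$-spaces with $1\le p<\infty$ \cite{raynaud,ricard}. Kalton
asked whether the ball of every Banach space is an AUR, and later constructed a
subspace of $L_1$ for which this fails \cite{kalton}.

These results leave out the operator norm, i.e. the noncommutative case
$p=\infty$. The arguments for $\ell_\infty$ and $C(K)$ use the lattice
structure, which $B(H)$ does not have. Mazur maps onto a Hilbert ball are not
available either. In the other direction, linearisation shows that the
\emph{whole space} $B(\ell_2)$ is not an AUR \cite[Chapter 7]{bl}. However, it
gives the same conclusion for $\ell_2$, whose ball is an AUR. To our knowledge,
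the following case of Kalton's question has remained open:
\begin{center}
Is the unit ball of $B(\ell_2)$, or of the compact operators $K(\ell_2)$, an
absolute uniform retract?
\end{center}
We show that the answer is no in both cases, and we decide the question for all
separable C*-algebras and all von Neumann algebras: the ball is an AUR precisely
when the irreducible representations have bounded finite dimension. This also
settles the endpoint case of the uniform comparison between commutative and
noncommutative spheres. For $1\le p<\infty$, the spheres of $\ell_p$ and of the
Schatten class $S_p$ are uniformly homeomorphic. We prove that the spheres of
$c_0$ and $K(\ell_2)$ are not, and neither are those of $\ell_\infty$ and
$B(\ell_2)$.

In Section \ref{sec:prelim}, we fix terminology and recall some facts about
extensions of maps. In Section \ref{sec:lower}, we prove our main inequality,
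which relates the behaviour of a retraction onto the $n\times n$ matrices at the
two scales $s$ and $s/n$. Its proof uses random unitaries indexed by a tree. In
Section \ref{sec:upper}, we construct retractions which show that this
inequality is sharp up to universal constants. It follows that the optimal
$\alpha$-Hölder retraction constant of the matrix ball has order $n^{\alpha^2}$.
As far as we know, its order was previously known only in the Lipschitz case
$\alpha=1$ \cite{gordon-lewis,rieffel}. In Section \ref{sec:cstar}, we derive the
results on C*-algebras, and in Section \ref{sec:discuss}, we compare them with
earlier work.

\section{Metric Preliminaries}
\label{sec:prelim}

This section collects the background that we need. The standard facts can be
found in \cite[Chapters 1 and 9]{bl}. We write $\Ball(X)$ for the closed unit
ball of a normed space $X$, and $\ell_\infty(I)$ for the space of bounded
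\emph{real} functions on a set $I$.

\begin{definition}[Modulus]
A \emph{modulus} is a continuous, concave, nondecreasing function
$\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. A map $f$ between metric
spaces \emph{has modulus} $\omega$ if $d(f(x),f(y))\le\omega(d(x,y))$ for all
$x,y$.
\end{definition}

A composition of moduli is a modulus. A uniformly continuous map has a modulus
whenever its range is bounded or its domain is a normed space: take the least
concave majorant of its usual modulus of continuity.

\begin{definition}[Retract]
A \emph{retraction} of a metric space $Y$ onto $M\subseteq Y$ is a map
$r\colon Y\to M$ which fixes $M$ pointwise. A complete metric space $M$ is an
\emph{absolute uniform (Lipschitz) retract} if every metric space containing $M$
has a uniformly continuous (Lipschitz) retraction onto $M$.
\end{definition}

\begin{example}
\label{ex:mcshane}
By McShane's theorem, a $1$-Lipschitz map from a subset of a metric space into
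$\ell_\infty(I)$ has a $1$-Lipschitz extension to the whole space. Thus
$\ell_\infty(I)$ is an absolute Lipschitz retract. Every metric space embeds
isometrically into some $\ell_\infty(I)$.
\end{example}

\begin{example}
\label{ex:radial}
For any normed space $X$, the radial map $x\mapsto x/\max(1,\norm x)$ is a
$2$-Lipschitz retraction onto $\Ball(X)$.
\end{example}

A local version of the AUR property will allow us to treat nonseparable
algebras as well.

\begin{definition}[Finite Extension Property]
A bounded metric space $M$ has the \emph{finite extension property} (FEP) with
modulus $\omega$ if every $1$-Lipschitz map from a subset of a finite metric
space $F$ into $M$ extends to a map $F\to M$ with modulus $\omega$.
\end{definition}

\begin{lemma}
\label{lem:fep}
The following statements hold.
\begin{enumerate}
\item[(a)] Every bounded AUR has the FEP.
\item[(b)] The FEP is invariant under uniform homeomorphisms of bounded metric
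spaces.
\item[(c)] A uniform homeomorphism between unit spheres of normed spaces extends
to one between their unit balls.
\end{enumerate}
In (b) and (c), the resulting moduli depend only on the given ones.
\end{lemma}
\begin{proof}
For (a), embed the space into $\ell_\infty(I)$, extend by Example
\ref{ex:mcshane}, and compose with a fixed retraction.

For (b), let $\varphi\colon M\to N$ and $\varphi^{-1}$ have moduli $\theta$ and
$\sigma$, with $\theta>0$ on $(0,\infty)$, and let $N$ have the FEP with modulus
$\omega$. If $f$ is a $1$-Lipschitz map into $M$, then $\varphi\circ f$ is
$1$-Lipschitz for the metric $\theta\circ d$. Extend it and compose with
$\varphi^{-1}$. The result has modulus $\sigma\circ\omega\circ\theta$.

For (c), if a map $\varphi$ between spheres has modulus $\omega$, then by
concavity $x\mapsto\norm x\varphi(x/\norm x)$ has modulus $s+\omega(2s)$ on the
ball. Apply this to the homeomorphism and to its inverse.
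\end{proof}

In the next two sections $n\ge2$, and $M_n$ is the space of complex $n\times n$
matrices with the operator norm. We put $B_n=\Ball(M_n)$ and write $\Sph$ for the
unit sphere of $\C^n$. Inner products are linear in the first variable. We
regard $M_n$ as a real subspace of
\[
E_n=\ell_\infty(\Sph\times\Sph)
\]
by identifying $x$ with the function $(\xi,\zeta)\mapsto\re\ip{x\xi}{\zeta}$.
This identification is isometric.

\section{A Two-scale Inequality for Matrices}
\label{sec:lower}

The purpose of this section is to prove the following theorem. It concerns all
maps which approximately fix the unitaries, so in particular it covers
retractions onto $B_n$.

\begin{theorem}
\label{thm:two-scale}
Let $r\colon E_n\to M_n$ have modulus $\omega$, and suppose that
$\norm{r(u)-u}\le\varepsilon$ for every unitary $u\in M_n$. Then, for $0<s\le1$,
\begin{equation}
\label{eq:two-scale}
\omega(s/n)\ \ge\ \frac{s}{800}\,\bigl(1-\varepsilon-\omega(s)\bigr).
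\end{equation}
\end{theorem}

Throughout the section we fix $s$, put
\[
t=s/800,\qquad \eta=s/n,
\]
and choose $z\in\C$ with $|z|=1$ and $|z-1|=t$.

We construct random unitaries on the vertices of a tree which change by $t$
across each edge, but only by $O(t)$ along paths of length $n$. Inside $E_n$,
such a family is close to one that changes by at most $\eta$ across each edge. A
conservation law at the vertices prevents a similar approximation inside $M_n$,
and this restricts $r$.

\subsection{A Random Labelling of a Tree}
\label{sub:tree}

Consider the Cayley graph of the free group on generators $g_1,g_2$, with
identity $o$. Its edges are the pairs $e=(v,i)$, directed from $e^-=v$ to
$e^+=vg_i$. Every vertex has two incoming and two outgoing edges, and each pair
is numbered by $i=1,2$. We write $d$ for the distance in the underlying
undirected tree.

We label the edges by unit vectors. Around a single vertex, the labels have the
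following law $\nu$. The two incoming labels are the first two columns $(a,a')$
of a Haar distributed unitary, and the two outgoing labels are
\begin{equation}
\label{eq:hadamard}
\frac{a+a'}{\sqrt2},\qquad\frac{a-a'}{\sqrt2}.
\end{equation}
The outgoing pair has the same distribution as the incoming pair. Applying
\eqref{eq:hadamard} to it gives back the incoming pair.

Each of the four labels is therefore uniform on $\Sph$. Given that one of them
equals $a$, its \emph{partner} $\gamma$, i.e. the other member of the same pair,
is uniform on $\Sph\cap a^\perp$. Each of the three remaining labels then has the
form
\begin{equation}
\label{eq:step}
\lambda a+\mu\gamma,\qquad |\lambda|\le1/\sqrt2,\quad|\mu|\le1,
\end{equation}
where $\lambda$ and $\mu$ depend only on the positions of the two edges.

\begin{definition}[Random Labelling]
\label{def:labelling}
Draw the four labels around the root $o$ from $\nu$, and proceed outwards. At
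each new vertex, exactly one label $a$ is already known. Conditionally on all
previous choices, draw its partner uniformly from $\Sph\cap a^\perp$, and obtain
the other two labels from \eqref{eq:hadamard}. This defines $a_e\in\Sph$ for every
edge $e$. Let $P_e=a_ea_e^*$ be the associated projection. Finally, let $u_o$ be
an independent Haar distributed unitary, and define the unitaries $u_v$ by
\begin{equation}
\label{eq:transport}
u_{e^+}=u_{e^-}\bigl(1+(z-1)P_e\bigr).
\end{equation}
\end{definition}

The incoming and outgoing labels at a vertex $v$ are orthonormal bases of the
same plane. This gives the conservation law
\begin{equation}
\label{eq:conservation}
\sum_{e^+=v}P_e=\sum_{e^-=v}P_e .
\end{equation}

\begin{lemma}
\label{lem:invariance}
The joint law of $(a_e)_e$ and $(u_v)_v$ is invariant under left translations of
the free group.
\end{lemma}
\begin{proof}
Translations preserve the directions and the numbering of the edges. It is
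therefore enough to show that the law does not change when the root is moved to
an adjacent vertex. For both roots, the labels can be sampled by drawing the
label of the connecting edge uniformly from $\Sph$ and then proceeding outwards,
conditionally independently on its two sides. Hence the labels have the same
law. Given the labels, any one $u_v$ determines all the others, and it is Haar
distributed because it is a fixed right translate of $u_o$.
\end{proof}

\subsection{Displacement along Paths}
\label{sub:paths}

By \eqref{eq:step}, the labels along a path forget their past at a geometric
rate. We use this to control all paths from a vertex simultaneously. Define
\[
\Delta_v=\sup_w\bigl(\norm{u_w-u_v}-\eta\,d(v,w)\bigr)\in[0,2].
\]

\begin{proposition}
\label{prop:paths}
We have $\E\Delta_o\le s$.
\end{proposition}
\begin{proof}
Fix a vertex $w$ at distance $k\ge1$ from $o$, and let $o=v_0,v_1,\dots,v_k=w$ be
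the geodesic. Write $u_j=u_{v_j}$, let $a_j$ be the label of the $j$-th edge, and
put $b_j=u_{j-1}a_j$. According to the direction of that edge,
\[
u_j=u_{j-1}\bigl(1+(z_j-1)a_ja_j^*\bigr),\qquad z_j\in\{z,\bar z\}.
\]
Thus $u_k-u_0=\sum_j(z_j-1)b_ja_j^*$. If $\mathbf A$ and $\mathbf B$ are the
$n\times k$ matrices with columns $a_j$ and $b_j$, then
\[
\norm{u_w-u_o}\le t\,\norm{\mathbf A}\,\norm{\mathbf B}.
\]

Put $\gamma_1=a_1$. For $j\ge2$, let $\gamma_j$ be the partner of $a_{j-1}$ drawn
at $v_{j-1}$. Put $\gamma'_j=u_{j-1}\gamma_j$ for all $j$. Since
$u_{j-1}a_{j-1}=z_{j-1}b_{j-1}$, formula \eqref{eq:step} gives, for $j\ge2$,
\begin{align*}
a_j&=\lambda_ja_{j-1}+\mu_j\gamma_j,\\
b_j&=\lambda_jz_{j-1}b_{j-1}+\mu_j\gamma'_j .
\end{align*}
Let $\Gamma$ and $\Gamma'$ have columns $\gamma_j$ and $\gamma'_j$. The first
recursion says that $\mathbf A=\mathbf A\Lambda+\Gamma D$, where $\Lambda$ is a
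weighted shift of norm at most $1/\sqrt2$ and $D$ is a diagonal contraction.
Hence $\norm{\mathbf A}\le(2+\sqrt2)\norm\Gamma$, and in the same way
$\norm{\mathbf B}\le(2+\sqrt2)\norm{\Gamma'}$. As $(2+\sqrt2)^2<12$, we obtain
\begin{equation}
\label{eq:path-bound}
\norm{u_w-u_o}\le12\,t\,W_w,
\end{equation}
where $W_w=\max(\norm\Gamma^2,\norm{\Gamma'}^2)$.

Next, we bound an exponential moment of $W_w$. If $\gamma$ is uniform on the unit
sphere of a subspace of complex dimension $m\ge n/2$, and $\xi\in\Sph$, then for
every integer $p\ge1$
\[
\E|\ip\gamma\xi|^{2p}\le\frac{p!}{m(m+1)\cdots(m+p-1)}\le\frac{p!}{(n/2)^p}.
\]
Summing the exponential series gives $\E\exp(\frac n4|\ip\gamma\xi|^2)\le2$.

Now condition on $u_0,\gamma_1,\dots,\gamma_{j-1}$. These determine $u_{j-1}$ and,
when $j\ge2$, also $a_{j-1}$. Each of $\gamma_j$ and $\gamma'_j$ is then uniform on
the unit sphere of a subspace of dimension at least $n-1\ge n/2$. By successive
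conditioning,
\[
\E\exp\bigl(\tfrac n4\norm{\Gamma^*\xi}^2\bigr)\le2^k,
\]
and the same bound holds for $\Gamma'$. The sphere $\Sph$ has a $\frac12$-net with
at most $25^n$ points, and the norm of an operator on $\C^n$ is at most twice its
maximum on this net. Therefore
\[
\E\exp(nW_w/16)\le2\cdot25^n\cdot2^k .
\]

Finally, put $W_o=0$ and
\[
Z=\sup_w\bigl(nW_w/16-d(o,w)\log12\bigr).
\]
There are $4\cdot3^{k-1}$ vertices at distance $k$ from $o$, so
\[
\E e^Z\le1+\frac83\,25^n\sum_{k\ge1}2^{-k}\le3\cdot25^n .
\]
Jensen's inequality gives $\E Z\le\log3+n\log25\le4n$. By \eqref{eq:path-bound},
for every $w$,
\[
\norm{u_w-u_o}\le\frac{192\,t}{n}\bigl(Z+d(o,w)\log12\bigr).
\]
Since $192\log12<800$ and $\eta=800t/n$, we get $\Delta_o\le192tZ/n$. Hence
$\E\Delta_o\le768t\le s$.
\end{proof}

\subsection{Proof of the Inequality}

We now approximate the unitaries inside $E_n$, apply $r$, and compare the result
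with \eqref{eq:conservation}.

\begin{proof}[Proof of Theorem \ref{thm:two-scale}]
Define $y_v\in E_n$ by the pointwise infimum
\[
y_v(\xi,\zeta)=\inf_w\bigl(\re\ip{u_w\xi}\zeta+\eta\,d(v,w)\bigr).
\]
Then $\norm{y_v-u_v}\le\Delta_v$ and $\norm{y_{e^+}-y_{e^-}}\le\eta$. Only vertices
with $d(v,w)\le2/\eta$ matter in the infimum. Thus $c_v=r(y_v)$ is a continuous
function of finitely many of the unitaries, and so it is a bounded random
matrix. It satisfies
\begin{align}
\norm{c_v-u_v}&\le\varepsilon+\omega(\Delta_v),\label{eq:near}\\
\norm{c_{e^+}-c_{e^-}}&\le\omega(\eta).\label{eq:slow}
\end{align}

For a vertex $v$ and an incident edge $e$, put
\[
q(v,e)=\ip{c_va_e}{u_va_e}=\tr(u_v^*c_vP_e),
\]
and let
\[
Q=\frac12\,\E\sum_{e^-=o}q(e^-,e).
\]
By \eqref{eq:near}, concavity of $\omega$ and Proposition \ref{prop:paths},
\begin{equation}
\label{eq:Q-large}
|Q-1|\le\varepsilon+\E\,\omega(\Delta_o)\le\varepsilon+\omega(s).
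\end{equation}

The number $Q$ can also be computed at the other ends of the edges:
\[
Q=\frac12\,\E\sum_{e^+=o}q(e^+,e)=\frac12\,\E\sum_{e^-=o}q(e^+,e).
\]
The first equality follows from \eqref{eq:conservation}. The second follows from
Lemma \ref{lem:invariance}, because the construction of $(c_v)_v$ commutes with
translations, and translation by $g_i$ carries the $i$-th incoming edge of $o$ to
its $i$-th outgoing edge.

By \eqref{eq:transport}, we have $u_{e^+}a_e=z\,u_{e^-}a_e$. Consequently,
\[
z\,q(e^+,e)-q(e^-,e)=\ip{(c_{e^+}-c_{e^-})a_e}{u_{e^-}a_e}.
\]
Average over the two outgoing edges of $o$ and take expectations. By
\eqref{eq:slow}, we get $t|Q|=|zQ-Q|\le\omega(\eta)$. Together with
\eqref{eq:Q-large}, this proves \eqref{eq:two-scale}.
\end{proof}

\begin{remark}
Noncommutativity enters through \eqref{eq:conservation}. The same projection of
rank two is split into projections of rank one in two different ways, and no
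summand occurs in both. In a commutative algebra the two splittings would
coincide, so the same label could repeat along an entire path.
\end{remark}

\section{Optimal Retractions onto the Matrix Ball}
\label{sec:upper}

We now show that Theorem \ref{thm:two-scale} is sharp. The main task is to
construct, near $B_n$, an $O(n)$-Lipschitz map into $M_n$ whose
\emph{displacement} is bounded independently of $n$. Fix a metric space
$Y\supseteq B_n$ and $0<\delta\le1$, and let
\[
Y_\delta=\{y\in Y:\dist(y,B_n)\le\delta\}.
\]
For each $y\in Y_\delta$, choose $x_y\in B_n$ with $d(x_y,y)\le\delta$.

\subsection{Intersections of Balls}

We associate with each point of $Y_\delta$ a small convex set of matrices.

\begin{definition}
For $y\in Y_\delta$ and $x\in B_n$, put $\rho_y(x)=2(d(x,y)+\delta)$. Define
\begin{align*}
L_y&=\{p\in M_n:\norm{p-x}\le\rho_y(x)\text{ for all }x\in B_n\},\\
h_y(\xi,\zeta)&=\max_{p\in L_y}\re\ip{p\xi}\zeta\qquad(\xi,\zeta\in\Sph).
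\end{align*}
\end{definition}

The triangle inequality gives
\begin{equation}
\label{eq:half}
\norm{x_y-x}\le\rho_y(x)/2\qquad(x\in B_n).
\end{equation}
Thus $L_y$ is a compact convex set containing $x_y$. It lies in the ball of radius
$\rho_y(x_y)\le4\delta$ around $x_y$, and $h_y$ is continuous. If $y\in B_n$, then
$L_y$ is exactly the ball of radius $2\delta$ around $y$.

\begin{lemma}
\label{lem:dilate}
Let $\sigma\ge0$, and suppose that $p\in M_n$ satisfies
$\norm{p-x}\le(1+\sigma)\rho_y(x)$ for all $x\in B_n$. Then
$\dist(p,L_y)\le8\sigma\delta$. Consequently,
\[
\norm{h_y-h_{y'}}_\infty\le8\,d(y,y')\qquad(y,y'\in Y_\delta).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:half}, the matrix $p'=(p+2\sigma x_y)/(1+2\sigma)$ belongs to $L_y$.
Moreover, $p-p'=2\sigma(p'-x_y)$ has norm at most $8\sigma\delta$. For the last
assertion, note that $\rho_{y'}\le(1+d(y,y')/\delta)\rho_y$, because
$\rho_y\ge2\delta$. Apply the first assertion to the points of $L_{y'}$, and then
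exchange $y$ and $y'$.
\end{proof}

The support function of a general convex set can have corners. For $L_y$, the
unitary invariance of the operator norm gives a two-sided bound on second
differences. Put
\[
f_y(\xi,\zeta)=h_y(\xi,\zeta)-\re\ip{x_y\xi}\zeta .
\]

\begin{lemma}
\label{lem:second}
Let $U,V\in M_n$ be unitaries and let $\tau=\norm{U-1}+\norm{V-1}$. Then, for all
$\xi,\zeta\in\Sph$,
\[
\bigl|f_y(U\xi,V\zeta)+f_y(U^*\xi,V^*\zeta)-2f_y(\xi,\zeta)\bigr|\le4\delta\tau^2 .
\]
\end{lemma}
\begin{proof}
The map $Tp=V^*pU$ is a linear isometry of $M_n$ with $\norm{T-1}\le\tau$. Hence
$T+T^{-1}-2=T^{-1}(T-1)^2$ has norm at most $\tau^2$. Write $L=L_y-x_y$ and
\begin{align*}
F&=f_y(U\xi,V\zeta)+f_y(U^*\xi,V^*\zeta)\\
 &=\max_{p,p'\in L}\re\ip{(Tp+T^{-1}p')\xi}\zeta .
\end{align*}
Take $p=p'\in L$ with $\re\ip{p\xi}\zeta=f_y(\xi,\zeta)$. Since $\norm p\le4\delta$,
we get $F\ge2f_y(\xi,\zeta)-4\delta\tau^2$.

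For the opposite bound, let $p,p'\in L$ be arbitrary and put
$m=(Tp+T^{-1}p')/2$. For $x\in B_n$ and $x'=x-x_y$,
\begin{align*}
m-x'={}&\tfrac12T(p-x')+\tfrac12T^{-1}(p'-x')\\
&+\tfrac12(T+T^{-1}-2)x' .
\end{align*}
By \eqref{eq:half}, this has norm at most $(1+\tau^2/4)\rho_y(x)$. Lemma
\ref{lem:dilate}, applied to $x_y+m$, gives $\dist(m,L)\le2\delta\tau^2$. Therefore
$F\le2f_y(\xi,\zeta)+4\delta\tau^2$.
\end{proof}

\subsection{Averaging the Support Function}

Let $\xi$ and $\zeta$ be independent and uniform on $\Sph$. For a continuous real
function $h$ on $\Sph\times\Sph$, define
\[
\Pi(h)=2n^2\,\E\bigl[h(\xi,\zeta)\,\zeta\xi^*\bigr]\in M_n .
\]
Thus, for $a,b\in\Sph$,
\begin{equation}
\label{eq:Pi}
\ip{\Pi(h)a}b=2n^2\,\E\bigl[h(\xi,\zeta)\ip a\xi\ip\zeta b\bigr].
\end{equation}
Since $\E|\ip a\xi|\le n^{-1/2}$, we have $\norm{\Pi(h)}\le2n\norm h_\infty$.

The map $\Pi$ vanishes on constants, and it fixes each $x\in M_n\subseteq E_n$.
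Indeed, $2\re\ip{x\xi}\zeta$ is the sum of $\zeta^*x\xi$ and its conjugate. The
first term contributes $n^2\E[\zeta\zeta^*x\,\xi\xi^*]=x$. The second contributes
zero, as one sees by replacing $\zeta$ with $i\zeta$.

\begin{proposition}
\label{prop:centre}
The map $c\colon Y_\delta\to M_n$ given by $c(y)=\Pi(h_y)$ fixes $B_n$ pointwise,
is $16n$-Lipschitz, and satisfies
\[
\norm{c(y)-x_y}\le64\,\delta .
\]
\end{proposition}
\begin{proof}
For $y\in B_n$, we have $h_y(\xi,\zeta)=\re\ip{y\xi}\zeta+2\delta$, so $c(y)=y$. The
Lipschitz bound follows from Lemma \ref{lem:dilate}. It remains to estimate
$c(y)-x_y=\Pi(f_y)$.

Fix $a,b\in\Sph$ and consider the reflections
\[
\xi'=\xi-2\ip\xi aa,\qquad\zeta'=\zeta-2\ip\zeta bb .
\]
Each preserves the uniform measure and changes the sign of $\ip a\xi\ip\zeta b$.
By \eqref{eq:Pi},
\[
\ip{\Pi(f_y)a}b=\frac{n^2}2\,\E\bigl[G\,\ip a\xi\ip\zeta b\bigr],
\]
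where
\[
G=f_y(\xi,\zeta)+f_y(\xi',\zeta')-f_y(\xi',\zeta)-f_y(\xi,\zeta').
\]

Put $X_1=|\ip\xi a|$ and $X_2=|\ip\zeta b|$. Write
$\xi=\cos\theta\,\xi_0+\sin\theta\,a_0$, where $\xi_0\in\Sph\cap a^\perp$, the vector
$a_0$ is a unimodular multiple of $a$, and $\theta\in[0,\pi/2]$. Let $U$ be the
unitary which rotates the pair $(\xi_0,a_0)$ by the angle $\theta$ and fixes its
orthogonal complement. Then $U\xi_0=\xi$, $U^*\xi_0=\xi'$ and
\[
\norm{U-1}=2\sin(\theta/2)\le\sqrt2\,X_1 .
\]
Define $\zeta_0$ and $V$ from $\zeta$ and $b$ in the same way. Apply Lemma
\ref{lem:second} at $(\xi_0,\zeta_0)$ to the pairs $(U,V)$ and $(U^*,V)$, and
subtract. This gives
\[
|G|\le16\delta(X_1+X_2)^2\le32\delta(X_1^2+X_2^2).
\]
The variables $X_1,X_2$ are independent and identically distributed, with
$\E X_1^4=2/(n(n+1))$. By Hölder's inequality,
\begin{align*}
|\ip{\Pi(f_y)a}b|&\le32\,\delta n^2\,(\E X_1^3)(\E X_1)\\
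&\le32\,\delta n^2\,\E X_1^4\le64\,\delta .\qedhere
\end{align*}
\end{proof}

\subsection{The Optimal Moduli}

For $0<\delta\le1$, consider the modulus
\[
\omega_{n,\delta}(s)=\min(s/\delta,1)+\min(ns,\delta).
\]
Up to universal constants, all these moduli can be achieved, and every achievable
modulus dominates one of them.

\begin{theorem}
\label{thm:moduli}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] For each $0<\delta\le1$, every metric space containing $B_n$ has a
retraction onto $B_n$ with modulus $262\,\omega_{n,\delta}$.
\item[(b)] If a retraction of $E_n$ onto $B_n$ has modulus $\omega$, then
$\omega\ge\omega_{n,\delta}/1602$ for some $0<\delta\le1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), let $\chi(y)=\max(0,1-\dist(y,B_n)/\delta)$. Define
\[
r(y)=\chi(y)\,\frac{c(y)}{\max(1,\norm{c(y)})}
\]
on $Y_\delta$, and put $r=0$ elsewhere. This is a retraction onto $B_n$.

Let $s=d(y,y')$. If $s>\delta$, the required estimate holds because $B_n$ has
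diameter $2$. Suppose that $s\le\delta$. If one of the points lies outside
$Y_\delta$, then $\norm{r(y)-r(y')}\le|\chi(y)-\chi(y')|\le s/\delta$. Otherwise
$\norm{x_y-x_{y'}}\le3\delta$, and Proposition \ref{prop:centre} gives
$\norm{c(y)-c(y')}\le\min(16ns,131\delta)$. By Example \ref{ex:radial},
\[
\norm{r(y)-r(y')}\le s/\delta+262\min(ns,\delta).
\]

For (b), note that $\omega(s)\ge s$ for $s\le2$, since the retraction fixes $B_n$.
Choose $\delta\in(0,\frac12]$ with $\omega(\delta)=\frac12$. By concavity and
monotonicity, $\min(s/\delta,1)\le2\omega(s)$ for all $s>0$. Next, apply Theorem
\ref{thm:two-scale} with $\varepsilon=0$ at the scale $m=\min(ns,\delta)$. It gives
\[
\omega(s)\ge\omega(m/n)\ge m/1600 .
\]
Adding the two estimates proves (b).
\end{proof}

\begin{corollary}
\label{cor:holder}
For $0<\alpha\le1$, let $H_\alpha(n)$ be the infimum of all $K$ such that every
metric space containing $B_n$ has a retraction onto $B_n$ with modulus
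$Ks^\alpha$. Then, for $n\ge2$,
\[
\frac{n^{\alpha^2}}{1602}\le H_\alpha(n)\le524\,n^{\alpha^2}.
\]
\end{corollary}
\begin{proof}
After division by $s^\alpha$, the two summands of $\omega_{n,\delta}(s)$ have suprema
$\delta^{-\alpha}$ and $\delta^{1-\alpha}n^\alpha$. Both equal $n^{\alpha^2}$ when
$\delta=n^{-\alpha}$, and for every $\delta$ one of them is at least $n^{\alpha^2}$.
Now apply Theorem \ref{thm:moduli}.
\end{proof}

\section{The Unit Balls of C*-algebras}
\label{sec:cstar}

We now pass to infinite dimensions. A C*-algebra is \emph{$N$-subhomogeneous} if
all its irreducible representations have dimension at most $N$. It is
\emph{subhomogeneous} if this holds for some finite $N$. The next two statements
follow from standard results, and their proofs are given in Appendix
\ref{app:proofs}.

\begin{lemma}
\label{lem:corners}
If a C*-algebra $A$ is not subhomogeneous, then for every $n$ there are linear
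contractions $j_n\colon M_n\to A$ and $q_n\colon A\to M_n$ with
$q_n\circ j_n=\mathrm{id}$.
\end{lemma}

\begin{proposition}
\label{prop:subhomogeneous}
Let $A$ be an $N$-subhomogeneous C*-algebra. Then $\Ball(A)$ has the FEP with a
modulus that depends only on $N$. If $A$ is separable or is a von Neumann algebra,
then $\Ball(A)$ is an absolute Lipschitz retract.
\end{proposition}

\subsection{Absolute Uniform Retracts}

Outside the subhomogeneous case, retractions do not even exist approximately. No
uniformly continuous map approximates the identity of the ball better than the
zero map does.

\begin{theorem}
\label{thm:approximate}
Let $A$ be a C*-algebra which is not subhomogeneous, and let $\Ball(A)$ be
isometrically embedded in $\ell_\infty(I)$. Then every uniformly continuous map
$r\colon\ell_\infty(I)\to A$ satisfies
\[
\sup_{x\in\Ball(A)}\norm{r(x)-x}\ge1 .
\]
\end{theorem}
\begin{proof}
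Let $\omega$ be a modulus for $r$, and suppose that the supremum is
$\varepsilon<1$. By Example \ref{ex:mcshane}, the map
$j_n\colon B_n\to\Ball(A)$ extends to a $1$-Lipschitz map
$J_n\colon E_n\to\ell_\infty(I)$. Then $q_n\circ r\circ J_n$ has modulus $\omega$
and moves each unitary by at most $\varepsilon$. Fix $s\in(0,1]$ with
$\omega(s)<1-\varepsilon$. The right side of \eqref{eq:two-scale} is positive and
independent of $n$, whereas its left side tends to zero as $n\to\infty$. This is
a contradiction.
\end{proof}

The obstruction is already visible on finite metric spaces.

\begin{lemma}
\label{lem:no-fep}
There is no modulus $\omega$ such that every $B_n$ has the FEP with modulus
$\omega$.
\end{lemma}
\begin{proof}
Suppose that there is. For each finite $F\subseteq E_n$, extend the identity of
$F\cap B_n$ to a map $r_F\colon F\to B_n$ with modulus $\omega$. Take the pointwise
limit along an ultrafilter refining the order filter on the finite subsets of
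$E_n$. The limit exists because $B_n$ is compact, and it is a retraction of $E_n$
onto $B_n$ with modulus $\omega$. This contradicts \eqref{eq:two-scale} for a fixed
$s$ with $\omega(s)<1$ and large $n$.
\end{proof}

\begin{theorem}
\label{thm:main}
For a C*-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(1)] $A$ is subhomogeneous;
\item[(2)] $\Ball(A)$ has the finite extension property.
\end{enumerate}
If $A$ is separable or is a von Neumann algebra, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\Ball(A)$ is an absolute uniform retract;
\item[(4)] $\Ball(A)$ is an absolute Lipschitz retract.
\end{enumerate}
In particular, the unit balls of $K(\ell_2)$ and $B(\ell_2)$ are not absolute
uniform retracts.
\end{theorem}
\begin{proof}
Proposition \ref{prop:subhomogeneous} gives (1)$\Rightarrow$(2) and
(1)$\Rightarrow$(4). The implication (4)$\Rightarrow$(3) is trivial, and
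(3)$\Rightarrow$(2) is Lemma \ref{lem:fep}(a). Finally, suppose that $A$ is not
subhomogeneous and that $\Ball(A)$ has the FEP with modulus $\omega$. Composing
with the maps of Lemma \ref{lem:corners}, we see that every $B_n$ has the FEP with
the same modulus. This contradicts Lemma \ref{lem:no-fep}.
\end{proof}

\subsection{Uniform Classification}

Theorem \ref{thm:main} describes an algebraic property of $A$ using only the
uniform structure of its ball. We obtain the following invariance result, which
needs no separability assumption.

\begin{corollary}
\label{cor:classification}
If two C*-algebras have uniformly homeomorphic unit balls or unit spheres, and one
of them is subhomogeneous, then so is the other. Moreover, there is no sequence of
homeomorphisms between the spheres of $M_n$ and of complex $\ell_\infty^{n^2}$
which, together with their inverses, have a common modulus.
\end{corollary}
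\begin{proof}
For the first statement, combine Theorem \ref{thm:main} with Lemma \ref{lem:fep}.
For the second, the balls of the commutative algebras $\ell_\infty^{n^2}$ have the
FEP with a common modulus, by Proposition \ref{prop:subhomogeneous}. Lemma
\ref{lem:fep} would transfer this to the balls $B_n$, contrary to Lemma
\ref{lem:no-fep}.
\end{proof}

\begin{example}
The spheres of $K(\ell_2)$, of $B(\ell_2)$, of the CAR algebra and of any
$\mathrm{II}_1$ factor are not uniformly homeomorphic to the sphere of any
commutative C*-algebra. This includes $c_0$, $C[0,1]$ and $\ell_\infty$.
\end{example}

For injective von Neumann algebras, this invariant completes the uniform
classification of the balls.

\begin{corollary}
Let $A$ and $B$ be infinite-dimensional injective von Neumann algebras acting on
separable Hilbert spaces. Their unit balls are uniformly homeomorphic iff $A$ and
$B$ are completely isomorphic as operator spaces. There are exactly two classes,
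represented by $\ell_\infty$ and $B(\ell_2)$.
\end{corollary}
\begin{proof}
Every such algebra is completely isomorphic to $\ell_\infty$ or to $B(\ell_2)$
\cite{robertson-wassermann}. A linear isomorphism $T$ induces the bi-Lipschitz
homeomorphism $x\mapsto Tx/\norm{Tx}$ between the spheres, and hence a uniform
homeomorphism between the balls. The balls of $\ell_\infty$ and $B(\ell_2)$ are
distinguished by Corollary \ref{cor:classification}.
\end{proof}

\section{Discussion and Related Work}
\label{sec:discuss}

The algebra $B(H)$ is injective among operator spaces, just as $\ell_\infty$ is
injective among Banach spaces \cite{effros-ruan}. Theorem \ref{thm:approximate}
shows that this analogy does not extend to uniformly continuous maps, even when
the maps are bounded and a large error is allowed.

The closest earlier result is Kalton's subspace of $L_1$ whose ball is not an AUR
\cite{kalton}. More recently, Suárez de la Fuente \cite{suarez} constructed
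separable $\mathcal L_\infty$-spaces whose balls are not uniform retracts of their
bidual balls, and he credits Acuaviva with an earlier separable space with this
property. These spaces are built for the purpose. An obstruction involving the
bidual cannot apply to $B(H)$, which is contractively complemented in its bidual.
Naor \cite{naor} found a Lipschitz map on a net of a Banach space with no
uniformly continuous extension. His proof, like arguments in
\cite{lindenstrauss,kalton}, averages over symmetries. Our proof also uses an
invariant average, here over random labellings of a tree. The step which moves the
expectation from incoming to outgoing edges is a simple instance of the mass
transport principle \cite{lyons-peres}, and the definition of $y_v$ is McShane's
formula.

For matrices, the Lipschitz problem reduces to a linear one. Rieffel
\cite{rieffel} explains how the methods of Lindenstrauss \cite{lindenstrauss}
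identify the Lipschitz extension constant of $M_n$ with its projection constant,
which has order $n$ by the work of Gordon and Lewis \cite{gordon-lewis}. Thus the
case $\alpha=1$ of Corollary \ref{cor:holder} is not new. Projection constants
alone do not decide the other cases: they tend to infinity for Euclidean spaces,
whose balls are AURs with a common modulus.

The map $\Pi$ of Section \ref{sec:upper} is an invariant projection of the kind
used to compute projection constants \cite{rieffel}. Applying it to a support
function imitates the Steiner point of a convex body \cite{bl}. The two-sided
estimate in Lemma \ref{lem:second} is similar in spirit to the regularisation of
Lasry and Lions \cite{lasry-lions}.

Odell and Schlumprecht \cite{odell-schlumprecht} proved that the sphere of a space
with an unconditional basis is uniformly homeomorphic to a Hilbert sphere iff the
space does not contain the spaces $\ell_\infty^n$ uniformly. Chávez-Domínguez
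\cite{chavez} proved the analogous result for unitarily invariant ideals. These
criteria cannot separate $c_0$ from $K(\ell_2)$, since both contain every
$\ell_\infty^n$. Corollary \ref{cor:classification} shows that passing from a
symmetric sequence space to its operator ideal can change the uniform type of the
sphere.

Two questions are not addressed by our results. For subhomogeneous C*-algebras
which are neither separable nor von Neumann algebras, we prove only the finite
extension property. Also, the invariant in Theorem \ref{thm:main} does not
distinguish between algebras which are not subhomogeneous. For instance, we do not
know whether the ball of a free group factor is uniformly homeomorphic to that of
$B(\ell_2)$.

\appendices

\section{Proofs Deferred from Section \ref{sec:cstar}}
\label{app:proofs}

We use basic representation theory from \cite{dixmier}. We also use the
Choi--Effros lifting theorem \cite{choi-effros}: a surjective $*$-homomorphism onto
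a separable nuclear C*-algebra has a completely positive contractive right
inverse.

\begin{proof}[Proof of Lemma \ref{lem:corners}]
Choose an irreducible representation $\pi$ of $A$ on a Hilbert space $H$ of
dimension at least $n$, and a projection $P$ on $H$ of rank $n$. Identify $PB(H)P$
with $M_n$ and put $q_n(a)=P\pi(a)P$. This contraction restricts to a
$*$-homomorphism on the C*-subalgebra
\[
A_0=\{a\in A:\pi(a)P=P\pi(a)\}.
\]
By Kadison's transitivity theorem, for each self-adjoint $x\in PB(H)P$ there is a
self-adjoint $a\in A$ with $\pi(a)P=x$. Taking adjoints shows that $a\in A_0$.
Thus $q_n(A_0)=M_n$, and the lifting theorem provides $j_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subhomogeneous}]
Say that a Banach space has \emph{extension constant at most $\lambda$} if every
$1$-Lipschitz map into it from a subset of a metric space has a $\lambda$-Lipschitz
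extension. Finiteness of this constant passes to real-linear isomorphic copies,
complemented subspaces and finite direct sums, with the evident bounds. By Example
\ref{ex:radial}, the ball of such a space is an absolute Lipschitz retract and has
the FEP with modulus $2\lambda s$.

Suppose first that $A$ is separable. We show, by induction on $N$, that it has
extension constant at most some $\lambda_N$ depending only on $N$. The case $N=0$
is trivial. Let $J$ be the intersection of the kernels of the irreducible
representations of dimension less than $N$. Then $A/J$ is $(N-1)$-subhomogeneous,
and every irreducible representation of $J$ has dimension $N$
\cite[\S3.6]{dixmier}. Subhomogeneous algebras are nuclear. By the lifting theorem,
$A$ is therefore linearly isomorphic to $J\oplus_\infty A/J$, with universal
constants.

It remains to treat $J$. Let $\Omega$ be the space of its irreducible
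representations on $\C^N$, with the topology of pointwise convergence. This space
is locally compact and second countable. By the structure theorem for homogeneous
C*-algebras \cite{fell,tomiyama-takesaki}, $J$ is the algebra of those functions in
$C_0(\Omega,M_N)$ which are equivariant under conjugation by the unitary group of
$M_N$. Averaging over this group shows that $J$ is $1$-complemented in
$C_0(\Omega,M_N)$. The latter is $2$-complemented in $C(\Omega^+,M_N)$, where the
one-point compactification $\Omega^+$ is metrisable. Finally, $C(\Omega^+,M_N)$ is
real-linearly isomorphic to the sum of $2N^2$ copies of $C(\Omega^+,\mathbb R)$,
with constants depending only on $N$. By Lindenstrauss's theorem, the extension
constant of $C(K,\mathbb R)$ is bounded by a universal constant for every compact
metric space $K$ \cite{lindenstrauss}, \cite[Theorem 1.6]{bl}. This completes the
induction.

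For general $A$, every finite subset lies in a separable C*-subalgebra, which is
again $N$-subhomogeneous. Hence $\Ball(A)$ has the FEP with modulus $2\lambda_Ns$.

If $A$ is a von Neumann algebra, then $A=\bigoplus_{k\le N}M_k(Z_k)$ with
commutative von Neumann algebras $Z_k$. The self-adjoint part of each $Z_k$ is an
injective real Banach space, so it is complemented in some $\ell_\infty(I)$.
Example \ref{ex:mcshane} now shows that $A$ has finite extension constant.
\end{proof}

\end{document}
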